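# Finite-amplitude motion of the Nambu–Goto string with a Gauss–Bonnet term

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the open Nambu–Goto string with a Gauss–Bonnet term at arbitrary amplitude. The solution covers every smooth motion without cusps and, for each $N$, an open class of motions with $N$ cusps. Such a motion is fixed by one amplitude and one phase per mode, together with one further parameter, and its Liouville field is almost periodic in time. An exact equation for the frequencies replaces the known linear one. Mass and spin are read off from a conformal map and obey an exact first law. The rotating rod is nonlinearly stable. So are the folded rods whose ends point outwards, although they have $N$ modes of negative energy. Folded rods whose ends point inwards are unstable.

---

The Gauss–Bonnet term leaves the worldsheet of an open string minimal, but it changes the way in which waves are reflected at the ends. The action is

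$$S=-\gamma A-\frac{\alpha}{2}S_{GB},\qquad \gamma,\alpha>0, \tag{1}$$

where $A$ is the area. Its equations reduce to a Liouville equation with constant boundary values [1, 2].

Hadasz and Węgrzyn [3] linearized this equation around the rotating rod. They obtained a transcendental equation for the frequencies and found that fluctuations raise the energy at second order. Karkowski, Świerczyński and Węgrzyn [4] showed that all motions are planar and constructed special families, including those that repeat after one round trip of light. For the generic motion they obtained a delay equation, which they integrated numerically. Later papers [5] dealt with rotating rods and their linear modes.

Here we integrate the generic motion exactly. The results are stated below as (A)–(D), each after its derivation.

Several tools are borrowed. Monodromy matrices with reflecting ends go back to Sklyanin [6]; see [7] for finite-type solutions of the sinh-Gordon equation on a strip. The link between pairs of plane curves and Darboux transformations is due to Tabachnikov [8], and closed Darboux chains were studied by Veselov and Shabat [9]. Our comb domains modify those of Marchenko and Ostrovskii [10]. Expanding a monodromy to obtain string charges is Pohlmeyer's idea [11].

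We measure lengths, masses and angular momenta in the units $\sqrt{\alpha/\gamma}$, $\sqrt{\alpha\gamma}$ and $\alpha$. By [4], the worldsheet lies in a three-dimensional Minkowski space. We write its vectors as $(A^0,\mathbf A)\in\mathbb R\times\mathbb C$. Then $X=X_L+X_R$, with

$$\dot X_{L,R}=\frac{q}{2F'_{L,R}}\left(1,e^{iF_{L,R}}\right),\qquad e^\Phi=-\frac{F_L'F_R'}{q^2\sin^2\frac12(F_L-F_R)} . \tag{2}$$

The functions $F_{L,R}(\tau\pm\sigma)$ are real and, after a reflection, increasing. The constant $q>0$ is an integral of motion. The only remaining condition is $e^\Phi=-1/q$ at $\sigma=\pm\pi/2$.

Put $t=\frac12\sqrt q\,\tau$, $s=\frac12\sqrt q\,(\sigma+\frac\pi2)$ and $\ell=\frac\pi2\sqrt q$. From now on the movers are functions of $x_\pm=t\pm s$. With $\psi_{L,R}=(2/F'_{L,R})^{1/2}e^{iF_{L,R}/2}$ and $[\psi,\chi]=\operatorname{Im}\bar\psi\chi$, the problem becomes

$$X'_{L,R}=\left(|\psi_{L,R}|^2,\psi_{L,R}^2\right),\qquad [\psi_{L,R},\psi'_{L,R}]=1,$$

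$$y(t,s)\equiv[\psi_L(t+s),\psi_R(t-s)],\qquad y(t,0)=1,\qquad y(t,\ell)=\epsilon=\pm1. \tag{3}$$

Here $e^\Phi=-1/(qy^2)$ and $\dot X^2=4y^2$. The zeros of $y$ are cusps, which we admit in the interior, as in [4]. Lorentz transformations act on $\psi_{L,R}$ through $SL(2,\mathbb R)$. Solutions are taken to be of class $C^3$, and "smooth" means $C^\infty$.

Constant Wronskians imply $\psi_L''=(V-1)\psi_L$ and $\psi_R''=(\tilde V-1)\psi_R$ with real $V,\tilde V$. The two end conditions say that

$$\psi_R=(\partial-f)\psi_L,\qquad -\epsilon\,\psi_L(x+2\ell)=(\partial-g)\psi_R(x) \tag{4}$$

for some real functions $f,g$. Requiring unit Wronskians on both sides gives

$$V=f^2+f',\qquad \tilde V=f^2-f'=g^2+g',\qquad V(x+2\ell)=(g^2-g')(x). \tag{5}$$

Each reflection is thus a Darboux transformation, and two of them amount to a translation by $2\ell$.

Define $u(x)=f(x)+g(x)$ and $v(x)=g(x)+f(x+2\ell)$. Then (5) reads

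$$u'=u(2f-u)=u(u-2g),\qquad v'=v(2g-v)=v\big(v-2f(x+2\ell)\big). \tag{6}$$

The signs of $u$ and $v$ are therefore conserved. We call a solution *positive* if $u>0$ and $v>0$.

Positive data on one light ray crossing the string extend to all times. To see this, solve (6) step by step, using the first form of each equation forwards and the second backwards. Each step is a linear equation for $1/u$ or $1/v$ that keeps this quantity positive and finite.

Every solution without cusps is positive. Indeed, (3) gives $y\,\partial_+\partial_-y-\partial_+y\,\partial_-y=1$, so that $\partial_+(\partial_-y/y)=1/y^2$. By (4), $\partial_-y/y$ equals $-f$ at the left end and $g$ at the right end. Hence $u=\int dx_+/y^2$ along a light ray. Likewise $v=\int dx_-/y^2$.

The constant solutions $f=g=w$ with $|w|<1$ are rotating rods:

$$w=\sin a,\quad \kappa=\cos a,\quad \kappa\ell=a+\frac{N\pi}{2},\quad y=\frac{\cos(2\kappa s-a)}{\kappa},\qquad |a|<\frac\pi2 . \tag{7}$$

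They have $N$ folds, and $N=0$ is the rod of [3]. They are positive when $a>0$, which means that the ends point away from the centre.

We now fix a positive solution and introduce a spectral parameter:

$$-\psi''+V\psi=z\psi,\qquad (T_z\psi)(x+2\ell)=z^{-1}(\partial-g)(\partial-f)\psi(x). \tag{8}$$

By (5), $T_z$ maps the two-dimensional space of solutions to itself. Each Darboux factor multiplies Wronskians by $z$, so $\det T_z=1$. Condition (4) is $T_1=-\epsilon$.

The trace $\Delta(z)=\operatorname{tr}T_z$ can be computed from Cauchy data at any point $x$, so it is an integral of motion. The matrix $zT_z$ is entire and is $O(e^{C\sqrt{|z|}})$.

At $z=0$ this matrix annihilates $e^{\int f}$, and its range is spanned by the solution $\varphi$ with $\varphi(x+2\ell)=e^{-\int^xg}$. Applied to $\varphi$, the two Darboux factors multiply by $-v$ and $-u$, with shifted arguments. So $\varphi$ has a positive eigenvalue $c$, and $\Delta\sim c/z$ near the origin.

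Suppose that $T_z\psi=e^{i\vartheta}\psi$ with $\vartheta$ real. Put $A=\psi(x)$, $B=e^{i\vartheta}\psi(x+2\ell)$ and $\chi=(\partial-f)\psi$. Using $(\partial+f)\chi=-z\psi$ and its analogue for $g$, the eigenvalue equation becomes

$$\chi(x)=-z\,\frac{A+B}{u(x)},\qquad e^{i\vartheta}\psi'(x+2\ell)=-g(x)B-\chi(x).$$

One integration by parts now gives

$$\int_x^{x+2\ell}|\chi|^2+v(x)|B|^2=z\left(\int_x^{x+2\ell}|\psi|^2+\frac{|A+B|^2}{u(x)}\right). \tag{9}$$

The left side and the bracket are both strictly positive. Consequently

$$E\equiv\{z\in\mathbb C:\ \Delta(z)\in[-2,2]\}\subset(0,\infty).$$

We put $E_0=\min E$.

The operator $H=-\partial^2+V=(\partial-f)^*(\partial-f)$ on the line is nonnegative, so it is in the limit point case at both infinities [12]. Let $\psi_\pm$ be its Weyl solutions, square integrable at $\pm\infty$, and let $m_\pm=\psi_\pm'/\psi_\pm$. Darboux transformations carry Weyl solutions to Weyl solutions [13]. Therefore

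$$T_z\psi_\pm=e^{\mp ip}\psi_\pm,\qquad \Delta=2\cos p .$$

Let $\tilde m_+$ denote the Weyl function of $\tilde V$. Then (8) gives, for $\operatorname{Im}z>0$,

$$-ip=\log(m_+-f)+\log(\tilde m_+-g)-\log z-\int_x^{x+2\ell}m_+\,dx'-2\pi i . \tag{10}$$

All arguments are taken in $(0,\pi)$. The constant makes $\operatorname{Re}p=\pi$ for $z\to-\infty$.

The standard asymptotics $m_\pm=\pm i\sqrt z+o(1)$ along nonreal rays give $p=2\ell\sqrt z+\pi+o(1)$. Since $|e^{ip}|\ne1$ off $E$, we have $\operatorname{Im}p>0$ throughout the upper half-plane.

Acting on Cauchy data at $x$,

$$T_z=\cos p-iW\sin p,\qquad W=G\begin{pmatrix}m_++m_-&-2\\ 2m_+m_-&-m_+-m_-\end{pmatrix},\qquad G=\frac1{m_--m_+}. \tag{11}$$

The entries of $W$ are, up to constant factors, those of the Weyl matrix of $H$. By (11) they are analytic off $E$, including at $z=0$, where $T_z$ and $\sin p$ both have simple poles. Where $|\Delta|<2$, the real matrix $T_z$ has nonreal conjugate eigenvectors, so $m_-=\bar m_+$. The set $E$ has no isolated points, since near such a point $\Delta$ would take values in $[-2,2]$ at nonreal $z$. Thus $H$ has spectrum $E$ and is *reflectionless* on it.

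Letting $z\to0$ in $T_z\psi_-=e^{ip}\psi_-$ shows that $f=m_-(\cdot,0)$. Hence $V$ determines $\psi_L$ and $\psi_R$ up to a Lorentz transformation.

Next we determine the image of $p$. The function $\operatorname{Im}p+\log|z|$ is the logarithm of the spectral radius of $zT_z$. It is subharmonic, harmonic off $E$, and bounded above by $C(1+\sqrt{|z|})$. Its Hadamard representation, with a positive measure $\varrho$, gives

$$-ip=\log\frac cz+\int_E\log\Big(1-\frac z\lambda\Big)d\varrho(\lambda),\qquad -izp'=-1+\int_E\frac{z\,d\varrho(\lambda)}{z-\lambda}. \tag{12}$$

It follows that $\operatorname{Re}(zp')>0$ for $\operatorname{Im}z>0$. As a function of $\log z$, which ranges over a convex strip, $p$ is therefore univalent.

The last expression in (12) decreases on each interval of $\mathbb R\setminus E$. Also $\operatorname{Re}p(\lambda)=\pi\varrho((0,\lambda])$ for $\lambda>0$. The boundary values of $p$ are then as follows.

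- On the negative axis, $\operatorname{Re}p=\pi$. The imaginary part falls from infinity to a minimum $h>0$ and returns to infinity.
- On $(0,E_0)$, $p$ descends the imaginary axis to $0$.
- On $E$, $p$ is real and increasing.
- On a gap $(E_n^-,E_n^+)$, $\operatorname{Re}p=\pi n$. The imaginary part rises to a maximum $h_n$ and returns to $0$.

So $p$ maps the upper half-plane conformally onto the comb

$$\Pi=\{\operatorname{Re}p>0,\ \operatorname{Im}p>0\}\setminus\Big([\pi+ih,\pi+i\infty)\cup\bigcup_{n\ge1}[\pi n,\pi n+ih_n]\Big). \tag{13}$$

We allow $h_n=0$, in which case the gap is closed. Connectedness requires $h_1<h$.

Because $T_1=-\epsilon$, the function $\Delta+2\epsilon$ has a double zero at $z=1$. At the edge of an open gap the zero would be simple. Thus $p(1)=(N+1)\pi$ and $h_{N+1}=0$ for some integer $N\ge0$.

By (11), $m_+$ is finite and nonreal at $z=1$. We may therefore choose the Lorentz frame in which $\psi_L\propto\psi_+(\cdot,1)$.

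The integer $N$ counts the cusps. Let $\delta_0,\delta_1\in(0,\pi)$ be the arguments of $m_+-f$ and $\tilde m_+-g$ at $z=1$. By (10), the phase of $\psi_L$ advances by $(N-1)\pi+\delta_0+\delta_1$ between $x$ and $x+2\ell$. Across the string, the angle from $\psi_L$ to $\psi_R$ therefore goes from $\delta_0$ to $-(N-1)\pi-\delta_1$. This angle decreases strictly with $s$ and is never a multiple of $\pi$ at an end. So $y$ has exactly $N$ zeros at every time.

For a smooth solution the heights $h_n$ decay faster than any power of $n$. For real $k=\sqrt z$, the equation $m'+m^2=V-k^2$ has a unique formal solution $ik+\sum_jc_j(x)k^{-j}$. By uniqueness, the two Darboux transformations followed by the shift carry it to itself, and likewise its complex conjugate.

In the basis formed from truncations of these series, $T_z$ is thus diagonal up to any prescribed power of $1/k$. Since $T_z$ is real and unimodular, its diagonal entries have modulus one to the same accuracy. Hence $|\Delta|\le2+O(k^{-j})$ for every $j$. Now $2\cosh h_n$ is the maximum of $|\Delta|$ over the $n$th gap, and $n=O(k)$ there because $\varrho((0,k^2])=O(k)$. This proves the claim.

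We call a comb *admissible*, for a given $N$, if

$$0\le h_1<h,\qquad h_{N+1}=0,\qquad \sum_n nh_n<\infty . \tag{14}$$

Let us now start from any admissible comb. Normalize its conformal map so that $z=0$ goes to the top of the channel $0<\operatorname{Re}p<\pi$, $z=\infty$ to the other end at infinity, and $z=1$ to $(N+1)\pi$. Let $E$ be the preimage of the base. By reflection, $\Delta=2\cos p$ is meromorphic, with a single simple pole at $0$.

We need some estimates on $E$. The comb lies between two quadrants with parallel sides. The Julia–Carathéodory theorem therefore gives $p\sim2\ell\sqrt z$ with $0<\ell<\infty$, and this defines $\ell$. Reflection in the negative $z$ axis makes $p$ a function of $k=\sqrt z$ with positive imaginary part for $\operatorname{Im}k>0$. Hence

$$p=\pi+2\ell k+\frac1\pi\int_{\mathbb R}\operatorname{Im}p(k'^2+i0)\left(\frac1{k'-k}-\frac{k'}{1+k'^2}\right)dk' . \tag{15}$$

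Put $k_\pm=\sqrt{E_n^\pm}$. The even extension of $\operatorname{Im}p$ is harmonic across $(k_-,k_+)$ and is at least $2\ell|\operatorname{Im}k|$. By the Phragmén–Lindelöf principle it dominates $2\ell\,\big|\operatorname{Im}\sqrt{(k-k_-)(k-k_+)}\big|$. At the midpoint of the gap this gives $k_+-k_-\le h_n/\ell$.

On $E$, (15) gives $dp/dk\ge2\ell$, so each band has $k$-length at most $\pi/2\ell$. Thus $k_+=O(n)$, and (14) implies

$$\sum_n(E_n^+-E_n^-)<\infty .$$

The density in (15) is now seen to be even, integrable, and bounded away from $k'=0$. So $p=2\ell\sqrt z+\pi+o(1)$ along nonreal rays, and $\operatorname{Im}p\le2\ell|\operatorname{Im}k|+C$ for $|k|\ge1$. Cauchy's estimate then bounds $d\Delta/dk$ for large real $k$. Since $\Delta$ changes by $4$ across each band, the band lengths are bounded below.

Together with the finite total gap length, this makes $E$ *homogeneous*: there is $c'>0$ with $|E\cap(\lambda-\delta,\lambda+\delta)|\ge c'\delta$ for all $\lambda\in E$ and $\delta>0$.

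Let $\Theta(z)\sim\sqrt z$ be analytic in the upper half-plane, with $\Theta(E_0)=0$, and such that $\operatorname{Im}\Theta$ extends to a positive harmonic function on $\mathbb C\setminus E$ vanishing on $E$. A positive harmonic function with these properties is unique up to a factor [14]. Let $\nu_n$ be the constant value of $2\operatorname{Re}\Theta$ on the $n$th gap, open or closed.

We use the following theorem of Sodin and Yuditskii [15].

> Let $E$ be a homogeneous set, bounded below, of finite total gap length. The reflectionless potentials with spectrum $E$ are bounded and continuous. With the topology of locally uniform convergence they form a torus $Q(E)$, with one angle $\theta_n$ for each open gap. Translation by $x$ acts as $\theta_n\mapsto\theta_n+\nu_nx$.

We have shown that a positive solution with an admissible comb gives a point of $Q(E)$. It remains to show that every $V\in Q(E)$ gives a string.

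Put $f=m_-(\cdot,0)$ and $\tilde V=f^2-f'$. Since $e^{-\int f}$ is not square integrable, $\tilde V$ again has spectrum $E$ [13]. Put $g=\tilde m_-(\cdot,0)$. We must prove the last equation in (5).

Let $T_z^0$ be the right side of (11), built from the Weyl functions of $V$ and the conformal map of the comb. On each open band, reflectionlessness makes $W$ analytic and imaginary, while $\sin p$ is real. So $W\sin p$ continues across the bands as a single-valued function.

The singularities at the band edges are removable. The reason is that $\sin p$ vanishes there like a square root, while the entries of the Weyl matrix are $O\big((1+|z|^2)/|\operatorname{Im}z|\big)$. The same bound shows that the entire matrix $zT_z^0$ has order at most $\frac12$: multiply by $z^2-R^2$ and apply the maximum principle in $|z|\le R$.

Let $C_z$ be the matrix, on Cauchy data at $x$, of the map

$$\psi\mapsto z^{-1}\big((\partial-g)(\partial-f)\psi\big)(\cdot-2\ell).$$

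Let $(r_1,r_2)$ be the first row of $C_z(T_z^0)^{-1}$. Then

$$r_1+r_2m_\pm=R_\pm\equiv e^{\pm ip}\,\frac{\big((\partial-g)(\partial-f)\psi_\pm\big)(x-2\ell)}{z\,\psi_\pm(x)} . \tag{16}$$

At $z=0$ the function $e^{ip}$ has a simple zero, so $R_+$ is regular. On $\psi_-$ each Darboux factor is $O(z)$, by the choice of $f$ and $g$, so $R_-$ is regular too. As $m_+\ne m_-$ at $z=0$, the functions $r_1,r_2$ are entire, of order at most $\frac12$.

Along the imaginary axis, the asymptotics of $m_\pm$ and $p$ give $R_\pm\to1$. Hence $r_2\to0$ and $r_1\to1$. An entire function of order less than one that is bounded on a line is constant. Therefore $R_\pm\equiv1$, for every $x$.

This proves (5), and also $T_z=T_z^0$. In particular $T_1=(-1)^{N+1}$. The functions $u$ and $v$ are values of $\tilde m_--\tilde m_+$ and $m_--m_+$ at $z=0$, so they are positive. The string is

$$\psi_L=\frac{\psi_+(\cdot,1)}{[\psi_+,\psi_+']^{1/2}},\qquad \psi_R=(\partial-f)\psi_L, \tag{17}$$

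inserted in (3).

Finally, along a light ray $x_-=x$, the field $y$ solves $\partial_+^2y=(V-1)y$ with initial values $y=1$ and $\partial_+y=f(x)$. It therefore depends continuously on the point of $Q(E)$. We have obtained the following.

**(A)** *Consider the positive solutions with $N$ cusps whose heights satisfy $\sum nh_n<\infty$. These include all smooth positive solutions with $N$ cusps and, for $N=0$, all smooth solutions without cusps. Up to Poincaré transformations, they correspond one to one to pairs formed by an admissible comb and a point $\theta\in Q(E)$. The field $y(t,s)$ is a continuous function of $s$ and of the angles $\theta_n+\nu_nt$. In particular it is almost periodic in $t$, uniformly in $s$.*

The $h_n$ are the amplitudes of the modes. When all of them vanish we recover the rods (7) with $a>0$. When finitely many are nonzero, $V$ and $\psi_+$ in (17) are given by the theta-function formulae of Its and Matveev [16].

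To find the frequencies, subtract from $\operatorname{Im}p$ the Green function of $\mathbb C\setminus E$ with pole at $0$. The remainder is positive, harmonic and zero on $E$, so it equals $2\ell\operatorname{Im}\Theta$. Comparing Riesz measures gives $\pi\,d\varrho=2\ell\,d\Theta+\pi\,d\mu$ on $E$, where $\mu$ is the harmonic measure of $E$ seen from $z=0$. We integrate this up to the $n$th gap.

**(B)** *At every amplitude, the frequencies obey*

$$\ell\nu_n+\pi\,\mu\big(E\cap(0,E_n^-]\big)=\pi n,\qquad n=1,2,\ldots \tag{18}$$

*In particular $\pi(n-1)<\ell\nu_n<\pi n$.*

For a rod, $E=[w^2,\infty)$, and (18) becomes

$$\ell\nu_n+2\arctan\frac{\nu_n}{2w}=\pi n .$$

For $N=0$ this is the eigenfrequency equation of [3], whose $\omega_n$ is our $\ell\nu_{n+1}/\pi$.

A single mode of any amplitude can be written with Weierstrass functions of half-periods $\omega>0$ and $\omega'\in i\mathbb R$. For $0<r<\omega$, take

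$$f(x)=\zeta(x+\omega'-r)-\zeta(x+\omega')+\zeta(r),\qquad g(x)=f(x-r),\qquad \ell+r=n\omega . \tag{19}$$

Then $V=2\wp(x+\omega')+\wp(r)$. Each Darboux transformation translates $V$ by $-r$, so (5) holds. With $z=\wp(r)-\wp(\eta)$, the addition theorem for $\zeta$ gives

$$\psi_+=\frac{\sigma(x+\omega'+\eta)}{\sigma(x+\omega')}\,e^{-\zeta(\eta)x},\qquad e^{-ip}=\frac{\sigma(\eta+r)}{\sigma(\eta-r)}\,e^{2\ell\zeta(\eta)-2n\zeta(\omega)\eta}.$$

The condition $p(1)=(N+1)\pi$ leaves two free parameters, corresponding to $h$ and $h_n$. Here $\nu_n=\pi/\omega$, and the last equation in (19) is (18). Elliptic functions of this type are known in related delay equations and for closed plane curves [17].

We turn to mass and spin. To a vector $A$ we attach the real-linear map $\hat A\xi=-\frac i2(A^0\xi-\mathbf A\bar\xi)$ of the plane. It is traceless and $\hat A^2=-A^2/4$. The commutator defines a vector product with $(A\times B)^0=A^1B^2-A^2B^1$.

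The unit normal of the worldsheet is $U=(\operatorname{Re}\bar\psi_L\psi_R,\ \psi_L\psi_R)/y$. One has

$$\hat X'_{L,R}\,\xi=[\psi_{L,R},\xi]\,\psi_{L,R},\qquad \hat U\psi_L=-\tfrac12\psi_L,\qquad \hat U\psi_R=\tfrac12\psi_R .$$

For a planar worldsheet the Noether charges of [1] are

$$P=\int_0^\ell\dot X\,ds+U\Big|_0^\ell,\qquad \mathcal J=\int_0^\ell X\times\dot X\,ds+(X\times U+U)\Big|_0^\ell . \tag{20}$$

The coefficients of the end terms are fixed by conservation, since (4) gives $\dot U=-\partial_sX=-\dot X\times U$ at both ends.

For real $z>0$, write a real solution of (8) as $\psi=[\psi_L,\xi]$, with $\psi'=[\psi_L',\xi]$. Do the same for $\tilde V$, using $\psi_R$. The equations become $\xi'=(z-1)\hat X'_{L,R}\,\xi$.

At the left end, the map $z^{-1/2}(\partial-f)$ multiplies $[\psi_L,\xi]$ by $z^{1/2}$ and $[\psi_R,\xi]$ by $z^{-1/2}$. It is therefore $\exp(\hat U\log z)$. At the right end the second Darboux factor is likewise $-\epsilon\exp(-\hat U\log z)$.

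Let $Y$ be the path made of the left-moving arc at time $t$, the vector $U(t,\ell)$, the right-moving arc, and the vector $-U(t,0)$. Then $-\epsilon T_z$ is an ordered exponential taken backwards along $Y$. The arcs have weight $z-1$ and the normals have weight $\log z$. Expanding it, we find

$$-\epsilon T_z=\exp\Big(-(z-1)\hat P+\tfrac12(z-1)^2\hat Q+O\big((z-1)^3\big)\Big), \tag{21}$$

$$Q=\int(Y-Y_0)\times dY+U\Big|_0^\ell=\mathcal J+P\times(X-U)\Big|_{s=0},$$

where $Y_0$ is the initial point of the path. The last step uses

$$X\times\dot X=X_L\times X_L'+X_R\times X_R'-\partial_s(X_L\times X_R).$$

In the frame (17), $T_z$ acts on $\psi_L$ to first order as multiplication by a phase. This gives $\hat P=-ip'(1)$. So $P$ is timelike and future directed, and (17) is the rest frame. Comparing the eigenvalues in (21) with $e^{\mp ip}$ to second order, we obtain the mass and the spin $J=\mathcal J^0$:

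$$M=2p'(1),\qquad J=-2p''(1). \tag{22}$$

As a check, a rod has $p=2\ell\sqrt{z-w^2}+2\arctan(\sqrt{z-w^2}/w)$. Then

$$M=(2a+N\pi)\sec^2a+2\tan a,\qquad J=\Big(a+\frac{N\pi}2\Big)\sec^4a+3\tan a+\tan^3a .$$

For $N=0$ these agree with [3].

Now consider a differentiable family of solutions with fixed $N$ and a fixed finite set of open gaps. Let $\delta p$ be the variation of $p$ at fixed $z$.

The product $\Theta\,\delta p$ is real on $E$, where both factors are real. It is also real on $(-\infty,E_0)$, where both are imaginary. On the $n$th gap its imaginary part is $\frac12\nu_n\operatorname{Im}\delta p$. It is bounded at $z=0$, integrable at the band edges, and $O(z)$ at infinity. Cauchy's formula therefore gives

$$\frac12(\Theta\,\delta p)''(1)=\frac18\sum_n\nu_n\,\delta I_n,\qquad I_n=\frac4\pi\int_{E_n^-}^{E_n^+}\frac{\operatorname{Im}p(\lambda)}{(\lambda-1)^3}\,d\lambda . \tag{23}$$

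Since $\delta p(1)=0$, (22) shows that the left side equals $\frac12\Theta'(1)\,\delta M-\frac14\Theta(1)\,\delta J$.

These coefficients have a direct meaning. The averages over $x$ satisfy $\langle m_+\rangle=i\Theta$ and $\langle G\rangle=i\Theta'$ [18]. At $z=1$ we have $F_L'=2\operatorname{Im}m_+$ and $|\psi_L|^2=2\operatorname{Im}G$, and the same holds for the right-mover. Hence $\langle F_{L,R}'\rangle=2\Theta(1)=\nu_{N+1}$ and $\langle\dot X^0\rangle=4\Theta'(1)$.

**(C)** *Mass and spin are given by (22). Along any differentiable family of positive solutions with a fixed finite set of excited modes, of arbitrary amplitudes,*

$$\delta M=\Omega\,\delta J+\sum_{n\ne N+1}\Omega_n\,\delta I_n,\qquad \Omega=\frac{\nu_{N+1}}{4\Theta'(1)},\qquad \Omega_n=\frac{\nu_n}{4\Theta'(1)} . \tag{24}$$

*Here $\Omega$ is the mean angular velocity and the $\Omega_n$ are the mode frequencies, all measured in rest-frame time.*

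Equation (24) takes the place of the second-order energy formula of [3]. The quantity $I_n$ is positive for $n>N+1$ and negative for $n\le N$, because the corresponding gaps lie on opposite sides of $z=1$. A rod with $N$ folds thus has $N$ modes that lower its mass at fixed spin. Its stability cannot be inferred from the sign of the fluctuation energy.

A different integral of motion settles the question. By (6),

$$(u+v)'=f(x)^2-f(x+2\ell)^2,\qquad (\log uv)'=f(x)-f(x+2\ell).$$

For any $w>0$, every positive solution therefore conserves

$$\mathcal H=\int_x^{x+2\ell}(f-w)^2dx'+\sum_{b=u(x),\,v(x)}\Big(b-2w-2w\log\frac b{2w}\Big). \tag{25}$$

Each term is nonnegative, and all vanish on the rod $f=g=w$. A small perturbation of this rod on one light ray is positive, so it exists for all times, and it has small $\mathcal H$.

Along any ray $x_-=x$, put $\tilde y=[\psi_R(x_+),\psi_R(x)]$. Then

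$$\partial_+y=fy+\tilde y,\qquad \partial_+\tilde y=-f\tilde y-y,$$

with initial values $(y,\tilde y)=(1,0)$. For $f=w=\sin a$ the propagator of this system is bounded. On every ray, $\int|f-w|\le\sqrt{2\ell\mathcal H}$. Gronwall's inequality yields

$$\sup_{t,s}\left|y(t,s)-\frac{\cos(2\kappa s-a)}\kappa\right|\le K\Big(e^{K\sqrt{2\ell\mathcal H}}-1\Big), \tag{26}$$

where $K$ depends only on $a$.

For $w<0$, linearize (5) around the rod with $\delta f,\delta g\propto e^{\Lambda x}$. This gives $(2w-\Lambda)/(2w+\Lambda)=\pm e^{\Lambda\ell}$. With the lower sign it reads

$$\Lambda\tanh\frac{\Lambda\ell}2=-2w, \tag{27}$$

which has a positive root.

This mode also respects the condition $T_1=-\epsilon$. By translation covariance, $\delta T_1$, written on Cauchy data at $x$, is proportional to $e^{\Lambda x}$. Because the unperturbed $T_1$ is scalar, $\delta T_1$ also evolves by conjugation with the bounded propagator of the rod. It must therefore vanish.

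**(D)** *For every $N$, the rods (7) with $a>0$ are nonlinearly stable, in the sense of the bound (26), which holds for all times. The rods with $a<0$ are linearly unstable, with a growth rate given by (27).*

We close with a summary. The ends of the string (1) reflect waves by Darboux transformations. For positive solutions, identity (9) makes the associated spectral problem definite, and the motion is linear on a torus. This extends the fluctuation analysis of [3] to arbitrary amplitude and to strings with any number of cusps. The linear frequency equation becomes (18), the second-order energy becomes the exact relation (24), and linear stability becomes the uniform bound (26).

Two questions remain open here. We have not described the general motion with $u\le0$ or $v\le0$; such a motion necessarily has cusps. Also, the $I_n$ enter (24) as action variables would, but we have not computed their Poisson brackets.
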